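\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
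\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Existence of couniversal RFD C*-covers]{Existence of couniversal residually\\ finite-dimensional C*-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Humeniuk, Ramsey and Thompson showed by example that a residually finite-dimensional (RFD) operator algebra need not have a least RFD $\rC^*$-cover. For a class of tensor algebras that includes those of all countable graphs and all finite $\rC^*$-correspondences, we prove that a least RFD $\rC^*$-cover exists exactly when the $\rC^*$-envelope is RFD. Otherwise, there is a continuum of RFD $\rC^*$-covers, no two of which have an RFD lower bound. For the non-commutative disc algebra, any two of them meet in the Cuntz algebra. For graphs and finite $\rC^*$-correspondences, we also determine when the RFD $\rC^*$-covers are closed under meets. Finally, we answer both questions left open by those authors, by constructing an operator algebra whose $\rC^*$-envelope is a UHF algebra and which has exactly one RFD $\rC^*$-cover.
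\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A non self-adjoint operator algebra usually generates many different $\rC^*$-algebras, according to the way it is represented. These are its $\rC^*$-covers, and they form a complete lattice \cite{HumRam},\cite{Thompson}. At the bottom lies the $\rC^*$-envelope of Arveson and Hamana \cite{Arv69},\cite{Hamana}. The envelope retains all of the matrix norms of the algebra, but it can lose all of the finite-dimensional representations. For instance, the non-commutative disc algebra $\A_d$, $d\geq2$, is residually finite-dimensional (RFD) \cite{CR}, while its envelope is the Cuntz algebra $\O_d$. This led Humeniuk and Ramsey to ask whether an RFD operator algebra has a least RFD $\rC^*$-cover, which could then stand in for the envelope \cite[Section 5.1]{HumRam}.

Humeniuk, Ramsey and Thompson gave a negative answer for three tensor algebras: the upper triangular compact operators, the standard $2^\infty$ triangular UHF algebra, and $\A_d$ \cite[Theorems 5.1--5.3]{HRT}. They suggested that the same should happen for every finite graph having a cycle with an entry. They also proved that the RFD $\rC^*$-covers are not closed under infinite meets for finite $\rC^*$-correspondences containing a unit vector \cite[Theorem 3.15]{HRT}, and not closed under meets of pairs for the disc algebra \cite[Theorem 4.6]{HRT}. Two problems were left open \cite[Questions 5.4 and 5.5]{HRT}. Can the RFD $\rC^*$-covers form a complete lattice when not every $\rC^*$-cover is RFD? Can there be a least RFD $\rC^*$-cover other than the envelope? The cardinality of the lattice of all $\rC^*$-covers has since been determined for separable algebras \cite{HRS}, but we know of no subsequent progress on these problems.

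In this paper, we replace the examples of \cite{HRT} by necessary and sufficient conditions, and we answer both questions affirmatively.

Section \ref{s:prelim} collects background material. In Section \ref{s:tensor}, we consider a class of $\rC^*$-correspondences that accounts for the three algebras above, for all countable graphs and second countable topological graphs, and for all finitely generated correspondences over separable RFD $\rC^*$-algebras. In this class, a least RFD $\rC^*$-cover exists if and only if the envelope is RFD, and any failure is witnessed by two covers (Theorem \ref{t:main}). In particular, this confirms the suggestion about finite graphs. For finite correspondences and row-finite graphs, the envelope is itself the meet of two RFD $\rC^*$-covers (Theorem \ref{t:pair}). In Section \ref{s:meets}, we prove that the RFD $\rC^*$-covers for a graph or a finite correspondence are closed under meets precisely when the underlying graph is a disjoint union of single edges and isolated vertices (Theorem \ref{t:meets}). In Section \ref{s:unique}, we construct a subalgebra of $M_{3^\infty}$ with exactly one RFD $\rC^*$-cover (Theorem \ref{t:unique}), which settles the two questions. A variation produces a tensor algebra whose least RFD $\rC^*$-cover is not its envelope (Theorem \ref{t:tensor-example}). Thus, Theorem \ref{t:main} does not extend to all RFD tensor algebras.

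We briefly describe the methods and their origins. As in \cite{CR},\cite{HRT}, our covers for tensor algebras come from truncating a Fock representation. The arguments for tensor algebras in \cite{HRT} pass to the limit of a decreasing chain of such covers, but a chain can never reach $\O_d$ (Remark \ref{r:chain}). We instead place a weight on the first and last steps of each truncation; for weighted creation operators in another context, see \cite{HS}. An irreducible representation that detects an end of the truncation also detects the weight, and so it is not shared by covers with different weights. Section \ref{s:unique} runs in the opposite direction. There, each finite-dimensional representation approximately contains all of the earlier ones, so that none can be discarded. This pattern is borrowed from the just-infinite AF algebras of Grigorchuk, Musat and R{\o}rdam \cite{GMR}. The new point is to realize it with representations that do not extend to the envelope, while excluding all other finite-dimensional representations.

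\section{Preliminaries}\label{s:prelim}

By a {\bf representation} of an operator algebra $\A$, we mean a completely contractive homomorphism into some $B(\H)$. Its restriction to any $\rC^*$-subalgebra of $\A$ is a $*$-homomorphism. A {\bf C*-cover} $[\B,\iota]$ consists of a completely isometric homomorphism $\iota:\A\to\B$ whose range generates the $\rC^*$-algebra $\B$, taken up to $*$-isomorphisms that respect the embeddings. We often suppress $\iota$. A representation $\theta$ {\bf factors through} $[\B,\iota]$ if $\theta=\pi\iota$ for a $*$-representation $\pi$ of $\B$. We call $\theta$ {\bf irreducible} if it is non-zero and has no non-trivial reducing subspace.

We write $[\B,\iota]\preceq[\B',\iota']$ if $\iota=\pi\iota'$ for a $*$-homomorphism $\pi:\B'\to\B$. This makes the $\rC^*$-covers a complete lattice. Its least element is the {\bf C*-envelope}, and every representation factors through its greatest element $\rC^*_{\max}(\A)$. Joins are given by direct sums of embeddings. The meet of a family of covers $\B/\I_j$, all quotients of one cover $\B$, is $\B/\ol{\sum_j\I_j}$ (see \cite[Section 2]{HRT}).

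A cover is {\bf RFD} if its $\rC^*$-algebra has a separating family of finite-dimensional $*$-representations, and $\A$ is RFD if it has such a cover. A {\bf least} RFD $\rC^*$-cover is one that is dominated by all the others; this is the meaning of ``minimal'' in \cite{HRT}. The RFD covers are closed under non-empty joins \cite[Lemma 4.1]{Thompson}. Hence, if there is a least one, they form a complete lattice in the induced order. This is weaker than being {\bf closed under meets}, which will always refer to the meet in the lattice of all $\rC^*$-covers.

A {\bf C*-correspondence} $(X,\C)$ is a right Hilbert $\C$-module $X$ with a left action $\phi:\C\to\mathcal L(X)$, which we always assume to be non-degenerate. It is {\bf separable}, or {\bf finite}, if both $X$ and $\C$ are separable, or finite-dimensional. The {\bf tensor algebra} $\T_X^+$ is the closed algebra generated by $\C$ and the creation operators on the Fock module, and we regard $\C$ and $X$ as subsets of it. We write $K(X)$ for the closed span of the operators $\theta_{x,y}=x\langle y,\cdot\,\rangle$, and
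\[
\J_X=\phi^{-1}(K(X))\cap(\ker\phi)^\perp .
\]

Let $\rho:\C\to B(\H)$ be a $*$-representation and $t:X\to B(\H)$ a bimodule map over $\rho$. Then $t$ is completely contractive if and only if
\[
\tilde t:X\otimes_\rho\H\to\H,\qquad x\otimes h\mapsto t(x)h,
\]
is a contraction. Such pairs $(\rho,t)$ are exactly the restrictions of the representations $\rho\rtimes t$ of $\T_X^+$ \cite[Lemma 3.5 and Theorem 3.10]{MS}. We set
\[
\psi_t(k)=\tilde t(k\otimes I)\tilde t^*,\qquad k\in K(X).
\]
Since $\psi_t(\theta_{x,y})=t(x)t(y)^*$, this map is compatible with $*$-homomorphisms and with restriction to reducing subspaces. The pair is {\bf isometric} if $t(x)^*t(y)=\rho(\langle x,y\rangle)$ for all $x,y\in X$, that is, if $\tilde t$ is an isometry. The {\bf Cuntz--Pimsner algebra} $\O_X$ is universal for the isometric pairs with $\psi_t(\phi(c))=\rho(c)$ for all $c\in\J_X$. A {\bf gauge action} for $(\rho,t)$ is a circle action on $\rC^*(\rho(\C),t(X))$ in which $z$ fixes $\rho(c)$ and multiplies $t(x)$ by $z$. We will use the following results.

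\begin{theorem}\label{t:known}
Let $(X,\C)$ be a C*-correspondence. Then the following statements hold.
\begin{enumerate}
\item The C*-envelope of $\T_X^+$ is $\O_X$ \cite[Theorem 3.7]{KK}.
\item Every non-zero gauge-invariant ideal of $\O_X$ has non-zero intersection with $\C$ \cite[Theorem 6.4]{Kat04}.
\item If $(\rho,t)$ is isometric, admits a gauge action, and $\rho$ is faithful, then there is a generator-preserving $*$-homomorphism of $\rC^*(\rho(\C),t(X))$ onto $\O_X$ \cite[Proposition 7.14]{Kat07}. In particular, $\rho\rtimes t$ is completely isometric.
\end{enumerate}
\end{theorem}

\section{Couniversality for tensor algebras}\label{s:tensor}

In this section, we decide when a least RFD $\rC^*$-cover exists for the tensor algebras of the following correspondences.

\begin{definition}
A $\rC^*$-correspondence $(X,\C)$ is {\bf finitely decomposable} if $\C$ is RFD and, for every finite-dimensional $*$-representation $\sigma:\C\to B(\H)$, the left action of $\C$ on $X\otimes_\sigma\H$ is a direct sum of finite-dimensional representations. The direct sum may be infinite.
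\end{definition}

\begin{example}\label{e:class}
(1) If $\C$ is a $c_0$-direct sum of matrix algebras, then every $*$-representation of $\C$ is a direct sum of finite-dimensional ones. So every correspondence over $\C$ is finitely decomposable. This includes finite correspondences and those of arbitrary directed graphs, and thus accounts for $\A_d$ and the upper triangular compact operators.

(2) If $\C$ is RFD and $X$ is finitely generated as a right module, then $X\otimes_\sigma\H$ is itself finite-dimensional. This includes $X=\C^d$ with the left action given by $d$ unital endomorphisms of a unital RFD algebra.

(3) If $\C$ is commutative, it is enough to consider characters $\sigma$. For a topological graph and evaluation at a vertex $v$, we obtain $\ell^2(s^{-1}(v))$, on which $\C$ acts diagonally. For the standard $2^\infty$ triangular UHF algebra, $\C$ is the diagonal and $X$ is the closed span of the superdiagonal matrix units. Here $K(X)$ is commutative, so $X\otimes_\sigma\bbC$ has dimension at most one.
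\end{example}

\subsection{Weighted truncations of the Fock representation}

Fix a separable, finitely decomposable correspondence $(X,\C)$. Choose a countable separating family of finite-dimensional irreducible representations $\sigma_v:\C\to B(\H_v)$, $v\in V_0$, and put
\[
\F_0=\bigoplus_{v\in V_0}\H_v,\qquad \F_{k+1}=X\otimes\F_k,\qquad \F=\bigoplus_{k\geq0}\F_k.
\]
Let $\lambda$ be the left action of $\C$ on $\F$ and let $\ell(x)h=x\otimes h$. Then $(\lambda,\ell)$ is an isometric pair.

By hypothesis, we may recursively decompose each $X\otimes\H_v$ as a countable orthogonal sum of non-zero, finite-dimensional, $\lambda$-invariant subspaces $\H_w$. We call these indices $w$ the {\bf children} of $v$. This gives a countable forest with set of roots $V_0$, and $\F_k$ is the sum of the $\H_v$ over the vertices of level $k$. A root $v$ is {\bf regular} if $\sigma_v(\J_X)\neq0$, and {\bf singular} otherwise. If a root $v$ has no children, then $\H_v$ reduces $(\lambda,\ell)$. We delete all regular roots without children, together with their summands of $\F$.

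Let $(x_j)$ be a dense sequence in $X$. For $n\geq3$, choose a finite set $F_n$ of vertices of level at most $n$ with the following properties, where $P_n$ denotes the projection onto $\K_n=\bigoplus_{v\in F_n}\H_v$.
\begin{enumerate}
\item[(a)] The set $F_n$ contains the ancestors of its elements, and each vertex belongs to $F_n$ for all large $n$.
\item[(b)] If $v\in F_n$ has level less than $n$, then $\|(I-P_n)\ell(x_j)|_{\H_v}\|\leq1/n$ for $j\leq n$. Moreover, if such a vertex has children, then one of them is in $F_n$.
\end{enumerate}
To do so, enumerate the vertices and begin with those among the first $n$ that have level at most $n$, along with their ancestors. Then go through the levels $0,\ldots,n-1$ in turn, adding enough children of each chosen vertex to obtain (b). Finitely many suffice because $\H_v$ is finite-dimensional.

Let $Z_n$, $R_n$, $R_n'$, $Q_n'$ and $Q_n$ be the projections in $B(\K_n)$ corresponding, respectively, to the singular roots, the regular roots, the children of regular roots, level $n-1$, and level $n$. They are mutually orthogonal and commute with $\rho_n:=\lambda|_{\K_n}$.

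Let $\fL$ be the collection of the sets $(\tau+\mathbb Q)\cap(0,1)$, $\tau\in\mathbb R$. This is a continuum of pairwise disjoint dense subsets of $(0,1)$. Given $\Lambda\in\fL$, choose $\alpha,\beta_n\in\Lambda$ with $\beta_n\to1$, and define
\begin{align*}
D_n&=\alpha(R_n+Q_n')+\beta_n(I-R_n-Q_n'-Q_n),\\
E_n&=\alpha(R_n'+Q_n)+\beta_n(I-R_n'-Q_n-R_n-Z_n),\\
t_n(x)&=P_n\ell(x)D_n=E_nP_n\ell(x)|_{\K_n}.
\end{align*}
The last equality holds because $\ell(x)$ maps $\H_v$ into the sum of the spaces of its children. For the same reason, and by the definition of a singular root,
\begin{equation}\label{eq:ends}
\begin{gathered}
R_nt_n(x)=0,\qquad R_n't_n(x)=t_n(x)R_n,\\
t_n(x)Q_n=0,\qquad Q_nt_n(x)=t_n(x)Q_n',\qquad \rho_n(\J_X)Z_n=0.
\end{gathered}
\end{equation}
By (a), the subspace $X\otimes\K_n$ of $\F$ contains $(I-R_n-Z_n)\K_n$, and $\tilde t_n$ is the projection onto the latter followed by $E_n$. As $\tilde t_n$ intertwines the left actions, we obtain
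\begin{equation}\label{eq:range}
\tilde t_n\tilde t_n^*=E_n^2,\qquad \psi_{t_n}(\phi(c))=\rho_n(c)E_n^2\quad\text{whenever }\phi(c)\in K(X).
\end{equation}
In particular, $\pi_n=\rho_n\rtimes t_n$ is a finite-dimensional representation of $\T_X^+$.

Next, we have
\[
\rho_n(\langle x,y\rangle)D_n^2-t_n(x)^*t_n(y)=\big((I-P_n)\ell(x)D_n\big)^*\big((I-P_n)\ell(y)D_n\big).
\]
The operator $(I-P_n)\ell(x_j)D_n$ vanishes on level $n$ and maps distinct spaces $\H_v$ into orthogonal subspaces. By (b), its norm is at most $1/n$ when $j\leq n$. Therefore
\begin{equation}\label{eq:source}
\lim_{n\to\infty}\big\|t_n(x)^*t_n(y)-\rho_n(\langle x,y\rangle)D_n^2\big\|=0,\qquad x,y\in X.
\end{equation}

\begin{proposition}
The representation $\bigoplus_{n\geq3}\pi_n$ is completely isometric. Hence its range generates an RFD C*-cover $\R_\Lambda\subset\prod_nB(\K_n)$ of $\T_X^+$.
\end{proposition}

\begin{proof}
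Let $\F'$ be the sum of the $\H_v$ over all vertices other than the regular roots. This subspace is invariant for $(\lambda,\ell)$. The restricted pair is isometric, and the grading by levels gives it a gauge action.

Suppose that $\lambda(c)\F'=0$. Then $\phi(c)\otimes I$ vanishes on $\F_1$. Since $\F_1$ is induced from a faithful representation of $\C$, we have $\phi(c)=0$, and so $c\J_X=0$. For each regular $v\in V_0$, including the deleted ones, $\sigma_v(\J_X)=B(\H_v)$ and hence $\sigma_v(c)=0$. For singular $v$, we have $\sigma_v(c)=0$ because $\H_v\subset\F'$. Thus $c=0$. By Theorem \ref{t:known}(3), the restriction of $\lambda\rtimes\ell$ to $\F'$ is completely isometric.

Extend the operators on $\K_n$ by zero to $\F$. By (a), both $P_n$ and $D_n$ converge strongly to the identity on $\F'$. Hence $\rho_n(c)$ and $t_n(x)$, which leave $\F'$ invariant, converge strongly there to $\lambda(c)$ and $\ell(x)$. These sequences are bounded, so $\pi_n(a)\to(\lambda\rtimes\ell)(a)$ strongly on $\F'$ for every $a\in\T_X^+$. The same holds for matrices over $\T_X^+$, and the norm is strongly lower semicontinuous.
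\end{proof}

\subsection{Representations of the weighted covers}

Let $\rho\rtimes t$ be an irreducible representation on $\H$ that factors through $\R_\Lambda$. An irreducible representation of a $\rC^*$-subalgebra extends to an irreducible representation of the ambient algebra on a larger space \cite[Proposition 2.10.2]{Dixmier}. So there is an irreducible representation $\Theta$ of $\prod_nB(\K_n)$ on $\H'\supset\H$ such that $\H$ reduces
\[
\rho'(c)=\Theta\big((\rho_n(c))_n\big),\qquad t'(x)=\Theta\big((t_n(x))_n\big),
\]
and $(\rho,t)$ is the restriction of $(\rho',t')$ to $\H$. In particular, $\tilde t$ is a direct summand of $\tilde t'$. Let $Z,R,R',Q',Q,D,E$ be the images under $\Theta$ of the corresponding sequences. They commute with $\rho'$, although they need not leave $\H$ invariant. The relations \eqref{eq:ends} and the second relation in \eqref{eq:range} pass to $(\rho',t')$. There are two cases.
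\begin{enumerate}
\item[(I)] The representation $\Theta$ does not vanish on the ideal $\bigoplus_nB(\K_n)$ of null sequences. Then we may take $\Theta$ to be evaluation at some $n$. By \eqref{eq:range}, the spectrum of $|\tilde t|$ lies in $\{0,\alpha,\beta_n\}$.
\item[(II)] The representation $\Theta$ vanishes on $\bigoplus_nB(\K_n)$. Then
\begin{equation}\label{eq:limit}
I-D=(1-\alpha)(R+Q')+Q,\qquad I-E^2=(1-\alpha^2)(R'+Q)+R+Z.
\end{equation}
By \eqref{eq:source}, we have $t'(x)^*t'(y)=\rho'(\langle x,y\rangle)D^2$. This says that $|\tilde t'|=I\otimes D$, so the spectrum of $|\tilde t|$ lies in $\{0,\alpha,1\}$.
\end{enumerate}
We keep this notation for the next two lemmas.

\begin{lemma}\label{l:key}
If $\tilde t$ is a non-zero partial isometry, then $\rho\rtimes t$ factors through $\O_X$.
\end{lemma}

\begin{proof}
Since $\|\tilde t\|=1$, we are in case (II). The spectral projection of $|\tilde t'|$ at $\alpha$ is $I\otimes(R+Q')$. It vanishes on $X\otimes\H$ because $|\tilde t|$ is a projection. Hence $x\otimes Rh=x\otimes Q'h=0$, and so
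\begin{equation}\label{eq:kill}
t'(x)Rh=0=t'(x)Q'h,\qquad x\in X,\ h\in\H.
\end{equation}
The vectors $t(x)h$ and $t(x)^*h$ span a dense subspace of $\H$, since their closed span is non-zero and reducing. By \eqref{eq:ends} and \eqref{eq:kill},
\[
Qt(x)h=t'(x)Q'h=0,\qquad Qt(x)^*h=0,\qquad Rt(x)h=0.
\]
Applying \eqref{eq:kill} to the vector $t(x)^*h\in\H$ also gives
\[
\|Rt(x)^*h\|^2=\langle t'(x)R\,t(x)^*h,h\rangle=0.
\]
Therefore $Q\H=R\H=0$. Together with $x\otimes Q'h=0$ and \eqref{eq:limit}, this shows that $I\otimes D$ is the identity on $X\otimes\H$. That is, $(\rho,t)$ is isometric.

Now let $c\in\J_X$ and $h\in\H$. Since $Qh=Rh=0$ and $\rho'(c)Z=0$, Equations \eqref{eq:range} and \eqref{eq:limit} give
\begin{equation}\label{eq:defect}
\rho(c)h-\psi_t(\phi(c))h=(1-\alpha^2)\rho'(c)R'h.
\end{equation}
For $x,y\in X$, we have $R't(x)t(y)^*h=t'(x)R\,t(y)^*h=0$, and so $R'\psi_t(\phi(c))h=0$. Applying $R'$ to \eqref{eq:defect} now yields $\rho'(c)R'h=(1-\alpha^2)\rho'(c)R'h$. As $\alpha\neq0$, this vector is zero. By \eqref{eq:defect}, we conclude that $\rho(c)=\psi_t(\phi(c))$.
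\end{proof}

To control the representations that vanish on $X$, we set $\C_X=\ol{\spn}\langle X,X\rangle$ and consider the condition
\begin{equation}\label{eq:star}
\phi(\C)\subset K(X)\qquad\text{and}\qquad\C=\C_X\oplus\C_X^\perp.
\end{equation}
It holds for finite correspondences, for row-finite graphs (those in which each vertex receives finitely many edges), and for the correspondences $\C^d$ of Example \ref{e:class}(2).

\begin{lemma}\label{l:zero}
If \eqref{eq:star} holds and $t=0$, then $\rho\rtimes t$ factors through $\O_X$.
\end{lemma}

\begin{proof}
We must show that $\rho$ vanishes on $\C_X$ and on $\J_X$. By \eqref{eq:range}, we have $E^2\rho(c)h=\psi_t(\phi(c))h=0$ for all $c\in\C$ and $h\in\H$. Since $\rho$ is non-degenerate,
\[
\H\subset\ker E=(R+Z)\H'.
\]

We first check that $\rho(\C_X)=0$. In case (II), this follows from $D^2\rho(\langle x,y\rangle)h=t(x)^*t(y)h=0$, as $D$ is injective on $(R+Z)\H'$. In case (I), write $h\in\H$ as a sum of vectors $h_v\in\H_v$ over the roots in $F_n$. Distinct roots have distinct children, so each $h_v$ lies in
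\[
\{k\in\H_v:P_n\ell(X)k=0\}.
\]
This subspace is $\sigma_v$-invariant. If $v$ has children, it is proper by (b), and hence zero. So $h$ is supported on roots without children, and $\sigma_v(\C_X)=0$ for every such root.

It follows from \eqref{eq:star} that $\rho(\C_X^\perp)\H$ is dense in $\H$. Every regular root $v$ of the forest has a child, so $\sigma_v(\C_X)\neq0$ and $\sigma_v(\C_X^\perp)=0$. Thus $R\rho'(\C_X^\perp)=0$, which gives $R\H=0$. Hence $\H\subset Z\H'$, and $\rho(\J_X)=0$ by \eqref{eq:ends}.
\end{proof}

We can now compare the covers for different weights.

\begin{theorem}\label{t:pair}
Let $(X,\C)$ be a separable, finitely decomposable C*-correspondence, and let $\Lambda,\Lambda'\in\fL$ be distinct. Then the following statements hold.
\begin{enumerate}
\item Every irreducible representation of $\T_X^+$ that factors through $\R_\Lambda\wedge\R_{\Lambda'}$ either vanishes on $X$ or factors through $\O_X$.
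\item If \eqref{eq:star} holds, then $\R_\Lambda\wedge\R_{\Lambda'}$ is the C*-envelope $\O_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Such a representation $\rho\rtimes t$ factors through both covers. By (I) and (II), the spectrum of $|\tilde t|$ is contained in
\[
(\Lambda\cup\{0,1\})\cap(\Lambda'\cup\{0,1\})=\{0,1\}.
\]
So $\tilde t$ is a partial isometry, and (1) follows from Lemma \ref{l:key}. Under \eqref{eq:star}, Lemma \ref{l:zero} then shows that every irreducible $*$-representation of the meet annihilates the kernel of the quotient map onto $\O_X$. This kernel is therefore zero.
\end{proof}

This brings us to the main result of the section, which does not require \eqref{eq:star}.

\begin{theorem}\label{t:main}
Let $(X,\C)$ be a separable, finitely decomposable C*-correspondence. Then $\T_X^+$ is RFD, and the following statements are equivalent.
\begin{enumerate}
\item The C*-envelope $\O_X$ is RFD.
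\item There is a least RFD C*-cover of $\T_X^+$.
\item The RFD C*-covers of $\T_X^+$ form a lattice in the induced order.
\item Any two RFD C*-covers of $\T_X^+$ dominate a common RFD C*-cover.
\end{enumerate}
If these fail, then there is a continuum of RFD C*-covers, no two of which dominate a common RFD C*-cover.
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) follow from Section \ref{s:prelim}. For the remaining assertions, suppose that $\R\preceq\R_\Lambda\wedge\R_{\Lambda'}$ is an RFD cover, where $\Lambda\neq\Lambda'$. It suffices to prove that $\O_X$ is RFD.

Let $q:\R\to\O_X$ be the quotient map and let $\I$ be the ideal of $\R$ generated by $X$. By Theorem \ref{t:pair}(1), every irreducible $*$-representation of $\R$ annihilates $\I$ or $\ker q$. Hence $\I\cap\ker q=0$, and $q(\I)\simeq\I$ is RFD.

Let $\N$ be the intersection of the kernels of the finite-dimensional $*$-representations of $\O_X$. A non-degenerate representation of an ideal extends to the whole algebra on the same space, so $\N$ has zero intersection with every RFD ideal. In particular, $\N q(\I)=q(\I)\N=0$. Since $\O_X=\C+q(\I)$, it follows that $\N\cap\C$ is an ideal of $\O_X$. This ideal is RFD, being contained in $\C$, and so $\N\cap\C=0$. Finally, $\N$ is invariant under every automorphism of $\O_X$. By Theorem \ref{t:known}(2), we have $\N=0$.
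\end{proof}

For graphs, we use the convention $s_e^*s_e=p_{s(e)}$. Bellier and Shulman proved that the $\rC^*$-algebra of a graph with finitely many vertices is RFD if and only if no cycle has an entry \cite{BelShul}; for the general case, see \cite{Bellier}. We obtain the following.

\begin{corollary}\label{c:graph}
Let $G$ be a countable directed graph. Then the following statements hold.
\begin{enumerate}
\item The tensor algebra of $G$ has a least RFD C*-cover if and only if $\rC^*(G)$ is RFD. If $G$ has finitely many vertices, this happens exactly when no cycle has an entry.
\item If $G$ is row-finite, then $\rC^*(G)$ is the meet of two RFD C*-covers. For $2\leq d<\infty$, the algebra $\A_d$ has a continuum of RFD C*-covers, any two of which meet in $\O_d$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{r:chain}
For a unital algebra $\A$, the tracial states of $\rC^*_{\max}(\A)$ that descend to a given RFD cover form a non-empty weak-$*$ compact set. By compactness, the meet of a downward directed family of RFD covers has a tracial state. So $\O_d$ is not the meet of any such family.

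We also note that the description of a directed meet for $\A_d$ in \cite[Theorem 5.3(1)]{HRT} involves the tuple $(L_1^*,\ldots,L_d^*)$ of adjoints of the creation operators, which is not a row contraction for $d\geq2$. We have not used that description, and Corollary \ref{c:graph} gives an independent proof of \cite[Theorem 5.3(2)]{HRT}.
\end{remark}

\section{Meets of residually finite-dimensional C*-covers}\label{s:meets}

The RFD $\rC^*$-covers can fail to be closed under meets even when the envelope is RFD, as happens for the disc algebra. In this section, we transfer that failure to all graphs and finite correspondences apart from the smallest ones.

Let $\C=\bigoplus_vM_{n_v}$ be a $c_0$-direct sum of matrix algebras with minimal central projections $p_v$, and let $(X,\C)$ be a separable correspondence. Each $p_wXp_v$ is an orthogonal sum of copies of the rectangular matrices $M_{n_w,n_v}$, with inner product $x^*y$. Thus
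\[
X=\bigoplus_eX_e,\qquad X_e=M_{n_{r(e)},n_{s(e)}},
\]
where $e$ runs over the edges of a countable directed graph $G_X$. For a graph correspondence, $G_X$ is the original graph.

\begin{theorem}\label{t:meets}
Let $(X,\C)$ be a separable C*-correspondence over a $c_0$-direct sum of matrix algebras. Then the following statements are equivalent.
\begin{enumerate}
\item Every C*-cover of $\T_X^+$ is RFD.
\item The meet of any non-empty family of RFD C*-covers is RFD.
\item The meet of any two RFD C*-covers is RFD.
\item The graph $G_X$ has no loops, and no two distinct edges share an endpoint.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are immediate.

(4)$\Rightarrow$(1). It suffices to show that every irreducible representation $\rho\rtimes t$ is finite-dimensional. Each component of $G_X$ is a vertex or a single edge. The sum of the $p_v$ over a component is central, so the representation is supported on one component. For a vertex $v$, it is an irreducible representation of $M_{n_v}$.

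For an edge $e$ from $v$ to $w$, take a matrix unit $x\in X_e$ and put $T=t(x)$. The algebra $\B=\rC^*(\rho(\C),t(X))$ is generated by $\rho(M_{n_v}\oplus M_{n_w})$ and $T$. Let $q_v=x^*x\in M_{n_v}$ and $q_w=xx^*\in M_{n_w}$. These are minimal projections in different summands, and $T=\rho(q_w)T\rho(q_v)$. Hence $\rho(q_v)\B\rho(q_v)$ is generated by $\rho(q_v)$ and $T^*T$. This corner is commutative and acts irreducibly on the range of $\rho(q_v)$, so $\rho(q_v)$ has rank at most one. The same holds for $\rho(q_w)$, and the representation has dimension at most $n_v+n_w$.

(3)$\Rightarrow$(4). Assume (3). By Theorem \ref{t:main}, the algebra $\O_X$ is RFD. Let $\U$ be the maximal $\rC^*$-cover of the disc algebra, which is generated by $1$ and a contraction $z$. By \cite[Theorem 4.6]{HRT}, there are ideals $\I_1,\I_2\subset\U$ such that each $\U/\I_j$ is RFD, while $\U/(\I_1+\I_2)$ is not.

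Suppose that (4) fails. If there is a loop $e$ at a vertex $v$, put $\Gamma=\{e\}$ and $a_e=(2+z)/8$. Otherwise, let $\Gamma=\{e,f\}$ consist of two edges with a common endpoint $v$, and put
\[
a_e=(2+\operatorname{Re}z)/8,\qquad a_f=(2+\operatorname{Im}z)/8.
\]
Each $a_g$ is invertible and has norm at most $3/8$. Let $W$ be the set of endpoints of $\Gamma$ and $N=\sum_{w\in W}n_w$. View $M_N$ as block matrices indexed by $W$, with $X_g$ in the block $(r(g),s(g))$. Define a pair with values in $M_N\otimes\U$ by
\[
\rho(c)=\Big(\bigoplus_{w\in W}c_w\Big)\otimes1,\qquad t(x)=\sum_{g\in\Gamma}x_g\otimes a_g.
\]
The coordinate maps $x\mapsto x_g$ are completely contractive, so $\|t\|_{cb}\leq3/4$.

We claim that this pair generates $M_N\otimes\U$. This is clear for a loop. In the other case, the generated $\rC^*$-algebra contains $M_{n_v}\otimes1$ and, using $t(X_g)^*t(X_g)$ or $t(X_g)t(X_g)^*$, it contains $M_{n_v}\otimes a_g^2$. As $a_e$ and $a_f$ are positive, it contains $M_{n_v}\otimes\U$. As they are invertible, it contains each $X_g\otimes\U$, and the claim follows.

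Thus $\O_X$ and $M_N\otimes\U$ are both quotients of $\rC^*_{\max}(\T_X^+)$. Consider the quotient by the sum of the two kernels, and a matrix unit $x\in X_e$. The image of $x$ is a partial isometry, as it is one in $\O_X$, and it has norm at most $3/8$. So it is zero. Since $x\otimes a_e$ generates $M_N\otimes\U$ as an ideal, this quotient is zero. By the Chinese remainder theorem, $\O_X\oplus(M_N\otimes\U)$ is a $\rC^*$-cover of $\T_X^+$. Its quotients $\O_X\oplus(M_N\otimes\U/\I_j)$, $j=1,2$, are RFD covers. Their meet is
\[
\O_X\oplus\big(M_N\otimes\U/(\I_1+\I_2)\big),
\]
which is not RFD. This contradicts (3).
\end{proof}

If a finite correspondence contains a vector $u$ with $\langle u,u\rangle=I$, then every vertex of $G_X$ emits an edge, so there is a cycle and (4) fails. Theorem \ref{t:meets} therefore contains \cite[Theorem 3.15]{HRT}, with a pair of covers in place of an infinite family. It also shows that cycles are not needed. For example, the RFD $\rC^*$-covers of the upper triangular $n\times n$ matrices are closed under meets if and only if $n\leq2$. The case $n=2$ is due to Humeniuk and Ramsey \cite[Proposition 5.1]{HumRam}.

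\section{A couniversal RFD C*-cover that is not the C*-envelope}\label{s:unique}

In this section, we answer the two questions from \cite{HRT}. Both of our constructions rely on the following observation.

\begin{lemma}\label{l:absorb}
Let $\A$ be an operator algebra that is the closure of an increasing union of subalgebras $\A^{(n)}$. Let $\pi_1,\pi_2,\ldots$ be representations of $\A$ such that $\pi_j|_{\A^{(n)}}$ is a direct summand of $\pi_{n+1}|_{\A^{(n)}}$ whenever $j\leq n$. Suppose that $n_k\to\infty$ and that $\theta_k$ are representations, factoring through a C*-cover $[\B,\iota]$, with
\[
\|\theta_k(a)-\pi_{n_k}(a)\|\to0,\qquad a\in\bigcup_n\A^{(n)}.
\]
Then every $\pi_j$ factors through $[\B,\iota]$.
\end{lemma}

\begin{proof}
Extend all of the maps to $*$-homomorphisms on $\rC^*_{\max}(\A)$. If $b$ belongs to the $*$-algebra generated by some $\A^{(n)}$, then
\[
\|\pi_j(b)\|\leq\liminf_k\|\pi_{n_k}(b)\|=\liminf_k\|\theta_k(b)\|\leq\|\iota(b)\|.
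\]
Such elements are dense, so $\ker\iota\subset\ker\pi_j$.
\end{proof}

\subsection{An operator algebra with exactly one RFD C*-cover}

Let $\K_0=\bbC$ and $\K_{n+1}=\K_n\oplus\K_n\oplus\K_n$. The embeddings $a\mapsto a\oplus a\oplus a$ of $B(\K_n)$ into $B(\K_{n+1})$ have inductive limit $M_{3^\infty}$. We recursively define decompositions
\[
\K_n=\H_1\oplus\cdots\oplus\H_n\oplus\W_n,
\]
beginning with $\W_0=\K_0$. To pass from $n$ to $n+1$, place $\H_1,\ldots,\H_n$ in the first copy of $\K_n$, and set
\[
\H_{n+1}=0\oplus(\K_n\ominus\W_n)\oplus\K_n,\qquad \W_{n+1}=\W_n\oplus\W_n\oplus0.
\]
Note that $\dim\W_n=2^n>n$ and $\dim\H_n\geq3^{n-1}\geq n$. Let $w_n$ be the projection onto $\W_n$, and consider the unital algebra
\begin{align*}
\A^{(n)}&=\{a\in B(\K_n):a\W_n\subset\W_n\text{ and }a\H_i\subset\H_i\oplus\W_n\text{ for }i\leq n\}\\
&=B(\H_1)+\cdots+B(\H_n)+w_nB(\K_n).
\end{align*}
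For $i\leq n$, compression to the coinvariant subspace $\H_i$ is a representation $\pi_i$ of $\A^{(n)}$.

If $a\in\A^{(n)}$, then $a\oplus a\oplus a$ leaves $\W_{n+1}$ invariant and maps $\H_i$ into $\H_i\oplus\W_{n+1}$ for every $i\leq n+1$. Hence $\A^{(n)}\subset\A^{(n+1)}$. This inclusion does not change $\pi_1(a),\ldots,\pi_n(a)$, and
\begin{equation}\label{eq:absorb}
\pi_{n+1}(a)=\pi_1(a)\oplus\cdots\oplus\pi_n(a)\oplus a,\qquad a\in\A^{(n)}.
\end{equation}
In particular, each $\pi_i$ extends to a representation of
\[
\A=\ol{\bigcup_n\A^{(n)}}\subset M_{3^\infty}.
\]

\begin{theorem}\label{t:unique}
The separable unital operator algebra $\A$ has the following properties.
\begin{enumerate}
\item The C*-envelope of $\A$ is $M_{3^\infty}$.
\item Every unital finite-dimensional representation of $\A$ is a direct sum of copies of the $\pi_i$.
\item There is exactly one RFD C*-cover of $\A$.
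\end{enumerate}
In particular, not every C*-cover of $\A$ is RFD, the RFD C*-covers form a complete lattice that is closed under meets, and their meet is an RFD C*-cover different from the C*-envelope.
\end{theorem}

\begin{proof}
(1) Since $w_n\neq0$, the space $w_nB(\K_n)$ generates $B(\K_n)$ as a $\rC^*$-algebra. So $M_{3^\infty}$ is a $\rC^*$-cover of $\A$. Being simple, it is the envelope.

(2) Let $\theta$ be a unital representation of dimension $k$, and put $\Pi=\pi_1\oplus\cdots\oplus\pi_k$. For $m\geq k$, the subalgebras $B(\W_m)$ and $B(\H_i)$, $k<i\leq m$, of $\A^{(m)}$ are full matrix algebras of size greater than $k$. Hence $\theta$ annihilates them. In particular $\theta(w_m)=0$, and so $\theta$ vanishes on
\[
w_mB(\K_m)+\sum_{k<i\leq m}B(\H_i)=\A^{(m)}\cap\ker\Pi.
\]
Let $\gamma$ be the inclusion of $\D=\bigoplus_{i\leq k}B(\H_i)$ in $\A^{(k)}$. For $a\in\A^{(m)}$, the element $a-\gamma\Pi(a)$ lies in $\A^{(m)}\cap\ker\Pi$. By density, $\theta=(\theta\gamma)\Pi$. As $\theta\gamma$ is a unital $*$-representation of $\D$, it is a direct sum of coordinate maps, which proves (2).

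(3) By \eqref{eq:absorb}, the map $\pi_{n+1}$ is completely isometric on $\A^{(n)}$. So $\bigoplus_i\pi_i$ is completely isometric on $\A$ and generates an RFD cover $\R$. Let $\R'$ be any RFD cover, and let $Y$ be the set of those $i$ for which $\pi_i$ factors through $\R'$. By (2), the cover $\R'$ is the one generated by $\bigoplus_{i\in Y}\pi_i$. Since $\A$ is infinite-dimensional, $Y$ is infinite. By \eqref{eq:absorb} and Lemma \ref{l:absorb}, every $i$ belongs to $Y$. Thus $\R'=\R$.
\end{proof}

This answers \cite[Questions 5.4 and 5.5]{HRT}. The lattice in the first of these questions can also be taken to be infinite. Indeed, let $T_2$ denote the upper triangular $2\times2$ matrices. The covers of $\A\oplus T_2$ are the direct sums of a cover of $\A$ and a cover of $T_2$, and the latter are all RFD. So the RFD covers of $\A\oplus T_2$ are closed under meets and form a copy of the lattice of covers of $T_2$.

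\subsection{A tensor algebra}

We now show that finite decomposability in Theorem \ref{t:main} cannot be weakened to residual finite-dimensionality of $\T_X^+$.

At stage $n\geq1$, we will have finite-dimensional Hilbert spaces $\U_i,\V_i,\W_{i,n}$ for $i\leq n$. Denote their sums over $i\leq n$ by $\U^n,\V^n,\W^n$, and now write $\K_n=\U^n\oplus\V^n\oplus\W^n$. Inside $B(\K_n)$, define
\[
\C_n=\bigoplus_{i\leq n}\big(B(\U_i)\oplus B(\V_i)\oplus B(\W_{i,n})\big),\qquad X_n=\bigoplus_{i\leq n}B(\U_i,\V_i\oplus\W_{i,n}).
\]
Then $(X_n,\C_n)$ is a finite correspondence with inner product $x^*y$, and $X_nX_n=0$. Multiplication by $z$ on $\V^n\oplus\W^n$ implements a gauge action. By Theorem \ref{t:known}(3), the algebra $\C_n+X_n\subset B(\K_n)$ is a completely isometric copy of $\T_{X_n}^+$. We write $a_i$ for the component of $a\in\C_n+X_n$ on $\U_i\oplus\V_i\oplus\W_{i,n}$.

Begin with $\U_1=\V_1=\bbC$ and $\W_{1,1}=\bbC^2$. Given stage $n$, put $\W_{i,n+1}=\W_{i,n}\oplus\W_{i,n}$ for $i\leq n$, and decompose $\K_n\oplus\K_n$ into the three subspaces
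\[
\U_{n+1}=\U^n\oplus\U^n,\qquad\V_{n+1}=\V^n\oplus(\V^n\oplus\W^n),\qquad\W_{n+1,n+1}=\W^n\oplus0.
\]
By induction, $\dim\U_i\geq i$, $\dim\V_i\geq i$ and $\dim\W_{i,n}\geq\max\{2,n\}$. Define $j_n:\C_n+X_n\to\C_{n+1}+X_{n+1}$ by
\[
j_n(a)_i=a_i\oplus(a_i|_{\W_{i,n}})\quad(i\leq n),\qquad j_n(a)_{n+1}=a\oplus a.
\]
This is an injective unital homomorphism. It restricts to a $*$-homomorphism $\C_n\to\C_{n+1}$ and maps $X_n$ into $X_{n+1}$. For $x,y\in X_n$, the operators $x$, $y$ and $x^*y$ all vanish on $\W^n$, so $j_n(x)^*j_n(y)=j_n(x^*y)$. Completing the increasing unions therefore gives a separable correspondence $(X,\C)$ over a unital AF algebra. The subalgebras $\A^{(n)}=\C_n+X_n$ have dense union in $\T_X^+$, and the natural maps $\T_{X_n}^+\to\A^{(n)}$ are completely contractive.

For $i\leq n$, let $\pi_i(a)$ be the compression of $a_i$ to $\U_i\oplus\V_i$. This defines completely contractive pairs for the $(X_n,\C_n)$ that are compatible with the maps $j_n$. We obtain representations $\pi_i=\rho_i\rtimes t_i$ of $\T_X^+$. Since $\U_{n+1}\oplus\V_{n+1}=(\U^n\oplus\V^n)\oplus\K_n$, they satisfy \eqref{eq:absorb}, where the last summand acts on $\K_n$. For $0<r\leq1$, put $\pi_{i,r}=\rho_i\rtimes rt_i$.

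\begin{lemma}\label{l:fd}
Every finite-dimensional representation of $\T_X^+$ is a direct sum of representations $\pi_{i,r}$ and a representation that vanishes on $X$.
\end{lemma}

\begin{proof}
Let $\theta$ be a representation of dimension $k$, which we may assume to be unital, and put $\Pi=\pi_1\oplus\cdots\oplus\pi_k$. For $m>k$, the map $\theta$ annihilates all of the summands $B(\W_{i,m})$ of $\C_m$, as well as $B(\U_i)$ and $B(\V_i)$ for $i>k$. The ideal of $\A^{(m)}$ that these generate is $\A^{(m)}\cap\ker\Pi$. As in the proof of Theorem \ref{t:unique}, it follows that $\theta=(\theta\gamma)\Pi$, where $\gamma$ is the inclusion in $\A^{(k)}$ of
\[
\D=\bigoplus_{i\leq k}\begin{bmatrix}B(\U_i)&0\\B(\U_i,\V_i)&B(\V_i)\end{bmatrix}.
\]
The restriction of $\theta\gamma$ to the diagonal of $\D$ is a $*$-representation. It decomposes the underlying space as $\bigoplus_i(\U_i\otimes\M_i)\oplus(\V_i\otimes\N_i)$ for some multiplicity spaces $\M_i,\N_i$. By the bimodule property, $\theta\gamma(x)=x\otimes T_i$ for $x\in B(\U_i,\V_i)$, where $T_i:\M_i\to\N_i$ is a contraction. In the singular value decomposition of $T_i$, each non-zero singular value $r$ contributes a copy of $\pi_{i,r}$. The kernels of $T_i$ and $T_i^*$ contribute summands that vanish on $X$.
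\end{proof}

\begin{theorem}\label{t:tensor-example}
The tensor algebra $\T_X^+$ has a least RFD C*-cover, but its C*-envelope $\O_X$ is not RFD.
\end{theorem}

\begin{proof}
For a matrix $a$ over $\A^{(n)}$, Equation \eqref{eq:absorb} gives
\[
\|a\|_{\T_X^+}\leq\|a\|_{\T_{X_n}^+}\leq\|\pi_{n+1}(a)\|.
\]
Hence $\bigoplus_i\pi_i$ generates an RFD cover $\R$.

Let $\R'$ be any RFD cover, and let $Y$ be the set of pairs $(i,r)$ for which $\pi_{i,r}$ factors through $\R'$. By Lemma \ref{l:fd},
\[
\|x\|=\sup_{(i,r)\in Y}r\|t_i(x)\|,\qquad x\in X.
\]
Given $k$, apply this to a norm-one element $x$ in the last summand of $X_{k+1}$. Since $t_i(x)=0$ for $i\leq k$, there is $(n_k,r_k)\in Y$ with $n_k>k$ and $r_k>1-1/k$. For $c\in\C$ and $y\in X$, we then have
\[
\|\pi_{n_k,r_k}(c+y)-\pi_{n_k}(c+y)\|\leq(1-r_k)\|y\|\to0.
\]
By Lemma \ref{l:absorb}, every $\pi_j$ factors through $\R'$. Thus $\R\preceq\R'$, and $\R$ is the least RFD cover.

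Finally, take a non-zero $x\in B(\U_1,\W_{1,1})\subset X_1$. Then $t_1(x)=0$, whereas $\rho_1(\langle x,x\rangle)\neq0$. So $\pi_1$ does not factor through $\O_X$, and $\R$ is not the envelope. Since $\R$ is the least RFD cover, $\O_X$ cannot be RFD.
\end{proof}

We close with two problems that our arguments do not settle. Corollary \ref{c:graph} decides whether a least RFD $\rC^*$-cover exists for every countable graph, but it identifies the meet of all RFD $\rC^*$-covers only under row-finiteness.

\begin{question}
For an arbitrary countable graph $G$, is $\rC^*(G)$ the meet of two RFD $\rC^*$-covers of the tensor algebra?
\end{question}

Both constructions in this section use matrix algebras of increasing size to exclude unwanted representations, which suggests the following.

\begin{question}
Can a commutative or finite-dimensional operator algebra have a least RFD $\rC^*$-cover that is not its $\rC^*$-envelope?
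\end{question}

\begin{thebibliography}{99}

\bibitem{Arv69} W. Arveson, \emph{Subalgebras of C*-algebras}, Acta Math. \textbf{123} (1969), 141--224.

\bibitem{Bellier} G. Bellier, \emph{The RFD property for graph C*-algebras}, arXiv:2604.06993.

\bibitem{BelShul} G. Bellier and T. Shulman, \emph{Decomposition theorems for unital graph C*-algebras}, arXiv:2505.12769.

\bibitem{CR} R. Clou\^atre and C. Ramsey, \emph{Residually finite-dimensional operator algebras}, J. Funct. Anal. \textbf{277} (2019), 2572--2616.

\bibitem{Dixmier} J. Dixmier, \emph{C*-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{GMR} R. Grigorchuk, M. Musat and M. R{\o}rdam, \emph{Just-infinite C*-algebras}, Comment. Math. Helv. \textbf{93} (2018), 157--201.

\bibitem{Hamana} M. Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. \textbf{15} (1979), 773--785.

\bibitem{HS} L. Helmer and B. Solel, \emph{Weighted Cuntz algebras}, arXiv:2006.10372.

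\bibitem{HumRam} A. Humeniuk and C. Ramsey, \emph{The lattice of C*-covers of an operator algebra}, Canad. J. Math.

\bibitem{HRS} A. Humeniuk, C. Ramsey and M. Scherer, \emph{A C*-cover lattice dichotomy}, arXiv:2601.05088.

\bibitem{HRT} A. Humeniuk, C. Ramsey and I. Thompson, \emph{Couniversality for C*-algebras of residually finite-dimensional operator algebras}, arXiv:2507.11824.

\bibitem{KK} E. G. Katsoulis and D. W. Kribs, \emph{Tensor algebras of C*-correspondences and their C*-envelopes}, J. Funct. Anal. \textbf{234} (2006), 226--233.

\bibitem{Kat04} T. Katsura, \emph{On C*-algebras associated with C*-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Kat07} T. Katsura, \emph{Ideal structure of C*-algebras associated with C*-correspondences}, Pacific J. Math. \textbf{230} (2007), 107--145.

\bibitem{MS} P. S. Muhly and B. Solel, \emph{Tensor algebras over C*-correspondences: representations, dilations, and C*-envelopes}, J. Funct. Anal. \textbf{158} (1998), 389--457.

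\bibitem{Thompson} I. Thompson, \emph{Maximal C*-covers and residual finite-dimensionality}, arXiv:2107.14275.

\end{thebibliography}

\end{document}
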